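\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A polynomial approach to quaternary code designs with a short proof
for one-eighth and one-sixteenth fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quaternary codes (QC) are a convenient source of good two-level nonregular
designs. For one-sixteenth fraction QC designs, Zhang, Phoa, Mukerjee and Xu
determined the number, lengths and aliasing indices of the words of each of
sixteen types. Their trigonometric proof needs eight lemmas and is written out
for one type. This paper proves their theorem in full, for all sixteen types,
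from a single elementary lemma. Products of the added factors are expanded as
polynomials in the basic factors. The nonzero coefficients of each polynomial
agree up to sign, so the words can be counted by a sum of squares without
being located.
\end{abstract}

\section{Introduction and preliminaries}\label{sec1}

When an experiment involves many two-level factors, usually only a fraction of
the level combinations can be run, and the value of a fraction depends on how
it aliases the factorial effects. \emph{Regular} fractions allow only complete
aliasing, whereas \emph{nonregular} ones allow partial aliasing too. The two
kinds can be compared through generalized resolution \cite{DT} and generalized
aberration \cite{TD}; see \cite{XPW} for a survey. Both criteria are computed
from the lengths and aliasing indices of the words of a design.

Many good nonregular designs come from quaternary codes (QC). The role of these
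codes in binary coding theory was established in \cite{HKCSS}, and Xu and Wong
\cite{XW} brought them into design construction. Phoa and Xu \cite{PX} found
the words of quarter fraction QC designs by induction. Zhang, Phoa, Mukerjee
and Xu \cite{ZPMX} did the same for one-sixteenth and one-eighth fractions by a
trigonometric method. Later work includes \cite{PMX} on fractions of these
sizes with high resolution, \cite{P} on a code arithmetic which builds on the
formulas of \cite{PX,ZPMX} to reach $1/64$th fractions, and \cite{MT} on
minimum aberration in highly fractionated QC designs.

The purpose of this paper is to give a short proof of the main result of
\cite{ZPMX}, their Theorem~1. The only earlier proof known to us is the
original one. It treats one of the sixteen types of words, the others being
described as similar. It fixes an arbitrary collection of columns, expands a
trigonometric sum over triples of subsets, and then counts the collections for
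which the sum is nonzero by examining parities and residues modulo~8. We avoid
these steps in two ways. First, we expand the product of the added factors as a
polynomial in the basic factors, which deals with all collections of a given
type at once. Second, we show only that the nonzero coefficients have a common
absolute value. Their squares add up to one, so their number follows, and there
is no need to find out which coefficients vanish.

Several ingredients are due to others. The reading of words as monomials comes
from the theory of indicator functions \cite{FPR,Y}, and the sum of squares is
Parseval's identity, a standard tool for Boolean functions \cite{O}. Our
complex form of the Gray map is equivalent to that of Mukerjee and Tang
\cite{MT}. Quaternary labels for types and Lee weights for wordlengths appear
in Phoa \cite{P}. Lemma~\ref{lem} is close to the quarter fraction theorem of
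\cite{PX}, and the products expanded in its proof are familiar from Mermin's
work on Bell inequalities \cite{M}. For four of the types, we keep from
\cite{ZPMX} the product-to-sum step leading to the vectors $u\pm v$, and the
criterion for the two resulting contributions to be disjoint. No result of
these papers is assumed in the proof.

Section~\ref{sec2} sets up the polynomial representation and states the
results. Section~\ref{sec3} has some closing remarks, and the proof is in the
Appendix.

We end this section with the definitions needed later, following
\cite{PX,ZPMX}. A two-level design is a matrix with entries $\pm1$ whose rows
are the runs and whose columns are the factors. Columns are multiplied
entrywise, and $E$ denotes the average over the runs. The \emph{aliasing index}
of a nonempty collection $S$ of columns is $|E(\prod_{F\in S}F)|$. If this is
positive, then $S$ is a \emph{word}, and its \emph{length} is the number of
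columns in $S$.

\section{Quaternary code designs in $2^{2n}$ runs}\label{sec2}

\subsection{One-sixteenth fractions}\label{sec21}

Let $Z_4=\{0,1,2,3\}$ be the integers modulo 4, and fix column vectors
$u,v\in Z_4^n$. The QC generated by $[u\ \ v\ \ I_n]$ has the codewords
$(a'u,a'v,a_1,\ldots,a_n)$, where $a=(a_1,\ldots,a_n)'$ ranges over $Z_4^n$.
Applying the \emph{Gray map}
\begin{equation}\label{gray}
0\to(1,1),\qquad 1\to(1,-1),\qquad 2\to(-1,-1),\qquad 3\to(-1,1)
\end{equation}
to every entry gives the $2^{(2n+4)-4}$ QC design $D$. Its runs are indexed by
$a$. Its columns, in order, are the \emph{added} factors $F_1,\ldots,F_4$ and
the \emph{basic} factors $F_{11},F_{12},\ldots,F_{n1},F_{n2}$. A collection of
columns has \emph{type} $x=x_1x_2x_3x_4$, where $x_k=1$ if it contains $F_k$
and $x_k=0$ otherwise. Write
\[
P_x=F_1^{x_1}F_2^{x_2}F_3^{x_3}F_4^{x_4},\qquad X=x_1+x_2+x_3+x_4 .
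\]

A \emph{monomial} is a product of distinct basic factors, possibly empty, and
its \emph{degree} is the number of factors in it. The basic factors form a full
$2^{2n}$ factorial, so the monomials are an orthonormal basis for the functions
of $a$. Thus every real function $P$ of $a$ has a unique expansion
\begin{equation}\label{parseval}
P=\sum_M b_M M,\qquad\text{where}\quad b_M=E(PM)\quad\text{and}\quad
\sum_M b_M^2=E(P^2).
\end{equation}
We say that $M$ \emph{occurs} in $P$ if $b_M\ne0$. A collection of type $x$ is
determined by the product $M$ of its basic factors, and its aliasing index is
$|E(P_xM)|$. Hence, apart from the empty collection, \emph{the words of type
$x$ correspond one-to-one to the monomials $M$ occurring in $P_x$. The word
given by $M$ has length $\deg M+X$ and aliasing index $|b_M|$.}

To describe $P_x$, let $i=\sqrt{-1}$ and
\begin{equation}\label{c}
c(k)=\re\{(1+i)i^k\},\qquad k\in Z_4 .
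\end{equation}
The values of $c$ at $0,1,2,3$ are $1,-1,-1,1$. So (\ref{gray}) is the map
$k\to(c(-k),c(k))$, and $c(-k)c(k)=(-1)^k=c(2k)$. Put $\alpha=0,1,2,3$ for
$x_1x_2=00,01,11,10$, respectively, and define $\beta$ from $x_3x_4$ in the
same way. Then, for every type $x$,
\begin{equation}\label{Px}
P_x=c(\alpha a'u)\,c(\beta a'v).
\end{equation}

The theorem is stated in terms of the following quantities from \cite{ZPMX}.
Let $\lambda_1,\ldots,\lambda_{10}$ count the indices $j$ for which
$(u_j,v_j)$ equals, up to an overall sign modulo 4,
\[
(1,0),\ (0,1),\ (1,2),\ (2,1),\ (1,1),\ (1,3),\ (0,2),\ (2,0),\ (2,2),\ (0,0),
\]
respectively. We abbreviate
\[
\sigma=\lambda_5+\lambda_6,\qquad
\tau=\lambda_1+\lambda_2+\lambda_3+\lambda_4 ,
\]
so that $\sigma$ counts the $j$ with both of $u_j,v_j$ odd, and $\tau$ those
with exactly one of them odd. Finally, let
\begin{equation}\label{l}
\begin{aligned}
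l_1&=2(\lambda_4+\lambda_8+\lambda_9)+\lambda_1+\lambda_3+\sigma,\qquad&
l_2&=2(\lambda_3+\lambda_7+\lambda_9)+\lambda_2+\lambda_4+\sigma,\\
l_3&=2(\lambda_2+\lambda_8+\lambda_9)+\lambda_1+\lambda_3+\sigma,&
l_4&=2(\lambda_1+\lambda_7+\lambda_9)+\lambda_2+\lambda_4+\sigma,\\
l_5&=2(\lambda_1+\lambda_3+\sigma),&
l_6&=2(\lambda_2+\lambda_4+\sigma),\\
l_7&=2\tau,&
l_8&=2(\lambda_7+\lambda_8)+\tau,\\
l_9&=l_8+2\lambda_5,&
l_{10}&=l_8+2\lambda_6,
\end{aligned}
\end{equation}
\begin{equation}\label{rho}
\begin{gathered}
\rho_1=2^{-\lfloor(\lambda_1+\lambda_3+\sigma)/2\rfloor},\qquad
\rho_2=2^{-\lfloor(\lambda_2+\lambda_4+\sigma)/2\rfloor},\\
\xi_1=2^{-\lfloor(\lambda_1+\lambda_3)/2\rfloor},\qquad
\xi_2=2^{-\lfloor(\lambda_2+\lambda_4)/2\rfloor},\qquad
\xi=2^{-\lfloor(\tau+1)/2\rfloor}.
\end{gathered}
\end{equation}

The next result is Theorem~1 of \cite{ZPMX}, with its parts labeled as there.
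All parts are proved in the Appendix.

\begin{theorem}\label{main}
Let $u,v\in Z_4^n$ be arbitrary. For each type $x$, the words of that type in
the $2^{(2n+4)-4}$ QC design $D$ are as follows.
\begin{center}\upshape
\begin{tabular}{lllccl}
\hline
Part & Type $x$ & Condition & Number & Aliasing index & Length\\
\hline
(a) & 0000 & & 0 & -- & --\\
(b) & 0100, 1000 & & $1/\rho_1^2$ & $\rho_1$ & $l_1+1$\\
(c) & 0001, 0010 & & $1/\rho_2^2$ & $\rho_2$ & $l_2+1$\\
(d) & 0111, 1011 & & $1/\rho_1^2$ & $\rho_1$ & $l_3+3$\\
(e) & 1101, 1110 & & $1/\rho_2^2$ & $\rho_2$ & $l_4+3$\\
(f) & 1100 & & 1 & 1 & $l_5+2$\\
(g) & 0011 & & 1 & 1 & $l_6+2$\\
(h) & 1111 & & 1 & 1 & $l_7+4$\\[3pt]
(i1) & 0101, 1010 & $\sigma=0$ & $1/(\xi_1\xi_2)^2$ & $\xi_1\xi_2$ & $l_8+2$\\
(i2) & 0101, 1010 & $\sigma>0$, $\tau=0$ & 1 & 1 & $l_{10}+2$\\
(i3) & 0101, 1010 & $\sigma>0$, $\tau>0$ & $1/\xi^2$ & $\xi$ &
  $l_9+2$, $l_{10}+2$\\[3pt]
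(j1) & 0110, 1001 & $\sigma=0$ & $1/(\xi_1\xi_2)^2$ & $\xi_1\xi_2$ & $l_8+2$\\
(j2) & 0110, 1001 & $\sigma>0$, $\tau=0$ & 1 & 1 & $l_9+2$\\
(j3) & 0110, 1001 & $\sigma>0$, $\tau>0$ & $1/\xi^2$ & $\xi$ &
  $l_9+2$, $l_{10}+2$\\
\hline
\end{tabular}
\end{center}
In \textup{(i3)} and \textup{(j3)}, the words are divided equally between the
two lengths shown.
\end{theorem}

Note that $\xi=1$ if $\tau=0$. So whenever $\sigma>0$, a type from (i) and a
type from (j) together supply $1/\xi^2$ words of length $l_9+2$ and another
$1/\xi^2$ of length $l_{10}+2$, all with aliasing index $\xi$. With this
remark, adding over the types gives the overall count in Theorem~2 of
\cite{ZPMX}.

\begin{example}
Take $u=(2,1,1)'$ and $v=(1,1,3)'$, as in Example~1 of \cite{ZPMX}. Here
$\sigma=2$, $\tau=1$, $\xi=\frac12$ and $l_9=l_{10}=3$. Since $u-v=(1,0,2)'$
and $u+v=(3,2,0)'$, formulas (\ref{four}) and (\ref{split}) of the Appendix
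give
\[
P_{0101}=F_2F_4=\tfrac12(F_{11}+F_{12})F_{31}F_{32}
+\tfrac12(F_{11}-F_{12})F_{21}F_{22}.
\]
The four monomials on the right give the four words in part (i3), each of
length five and aliasing index $\frac12$.
\end{example}

\subsection{One-eighth fractions}\label{sec22}

Dropping $F_1$ from $D$ leaves a $2^{(2n+3)-3}$ QC design $D^{(1)}$, whose
words are those of $D$ with $x_1=0$. They come from both types in part (c) of
Theorem~\ref{main} and from one type in each of (b), (d), (g), (i) and (j).
The remark after Theorem~\ref{main} therefore yields the following result,
which is Theorem~3 of \cite{ZPMX}.

\begin{theorem}
The words of $D^{(1)}$ consist of:
\begin{enumerate}
\item[\textup{(a)}] $2/\rho_1^2$ words with aliasing index $\rho_1$, divided
equally between lengths $l_1+1$ and $l_3+3$;
\item[\textup{(b)}] $2/\rho_2^2$ words with aliasing index $\rho_2$ and length
$l_2+1$;
\item[\textup{(c)}] a single word with aliasing index $1$ and length $l_6+2$;
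\item[\textup{(d1)}] when $\sigma=0$, a further $2/(\xi_1\xi_2)^2$ words with
aliasing index $\xi_1\xi_2$ and length $l_8+2$;
\item[\textup{(d2)}] when $\sigma>0$, a further $2/\xi^2$ words with aliasing
index $\xi$, divided equally between lengths $l_9+2$ and $l_{10}+2$.
\end{enumerate}
\end{theorem}

\section{Summary and future work}\label{sec3}

The polynomial representation gives a short derivation of the aliasing
structure of one-sixteenth and one-eighth fraction QC designs in $2^{2n}$ runs.
It also explains the form of Theorem~\ref{main}. The lengths come from Lee
weights of combinations of $u$ and $v$. The integer parts in (\ref{rho}) come
from $(1+i)^2=2i$. The number of words of a nonzero type is the inverse square
of their aliasing index because $P_x^2=1$.

We have not revisited the separate results of \cite{ZPMX} on designs in
$2^{2n+1}$ runs and on projectivity. Another direction is to allow more than
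two added columns in the generator matrix. Then (\ref{Px}) has one factor for
each such column, and Case~1 of the Appendix still applies if at most one of
the labels $\alpha,\beta,\ldots$ is odd. With many odd labels, the analog of
(\ref{split}) has more terms, and it would be useful to describe their overlaps
as simply as in Cases 2 and 3.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\section*{Appendix: Proof of Theorem \ref{main}}

The \emph{Lee weights} of $k=0,1,2,3$ are $L(k)=0,1,2,1$. For $w\in Z_4^n$, let
$L(w)=\sum_jL(w_j)$ and let $t(w)$ be the number of odd entries of $w$. Neither
changes when $w$ is replaced by $-w$.

\begin{lemma}\label{lem}
Let $w\in Z_4^n$ and $t=t(w)$. A monomial occurring in $c(a'w)$,
$\re i^{a'w}$ or $\im i^{a'w}$ contains exactly $L(w_j)$ of the factors
$F_{j1},F_{j2}$ for each $j$, and so has degree $L(w)$. Its coefficient is
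$\pm2^{-\lfloor t/2\rfloor}$ in the case of $c(a'w)$, and
$\pm2^{-\lfloor(t+1)/2\rfloor}$ in the other two cases.
\end{lemma}

\begin{proof}
By (\ref{gray}), for $w_j=0,1,2,3$, the function $i^{a_jw_j}$ equals,
respectively,
\begin{equation}\label{four}
1,\qquad\frac{F_{j2}+iF_{j1}}{1+i},\qquad F_{j1}F_{j2},\qquad
\frac{F_{j1}+iF_{j2}}{1+i}.
\end{equation}
Multiply over $j$. Different $j$ involve different factors, so no two terms
combine. Thus $i^{a'w}$ is a combination of distinct monomials of the stated
form, and each coefficient is a power of $i$ times $(1+i)^{-m}$, with $m=t$.
The same holds with $m=t-1$ for $(1+i)i^{a'w}$, whose real part is $c(a'w)$.
Since $(1+i)^2=2i$, such a coefficient equals $2^{-\lfloor(m+1)/2\rfloor}$
times one of $\pm1$, $\pm i$, $\pm1\pm i$. The real and imaginary parts of
these eight numbers are $0$ or $\pm1$. As the monomials are real, the lemma
follows on taking real and imaginary parts term by term.
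\end{proof}

Table~\ref{tab} lists $L(w_j)$, for each kind of pair $(u_j,v_j)$, for the nine
vectors $w$ that we need. Its last two columns follow by summing over $j$ and
comparing with (\ref{l}).

\begin{table}[ht]
\centering
\caption{Values of $L(w_j)$, $L(w)$ and $t(w)$}\label{tab}
\smallskip
\begin{tabular}{l|cccccccccc|cc}
\hline
$\pm(u_j,v_j)$ & 10 & 01 & 12 & 21 & 11 & 13 & 02 & 20 & 22 & 00 & & \\
Frequency & $\lambda_1$ & $\lambda_2$ & $\lambda_3$ & $\lambda_4$ &
$\lambda_5$ & $\lambda_6$ & $\lambda_7$ & $\lambda_8$ & $\lambda_9$ &
$\lambda_{10}$ & $L(w)$ & $t(w)$\\
\hline
$w=u$     &1&0&1&2&1&1&0&2&2&0& $l_1$ & $\lambda_1+\lambda_3+\sigma$\\
$w=v$     &0&1&2&1&1&1&2&0&2&0& $l_2$ & $\lambda_2+\lambda_4+\sigma$\\
$w=u+2v$  &1&2&1&0&1&1&0&2&2&0& $l_3$ & $\lambda_1+\lambda_3+\sigma$\\
$w=2u+v$  &2&1&0&1&1&1&2&0&2&0& $l_4$ & $\lambda_2+\lambda_4+\sigma$\\
$w=2u$    &2&0&2&0&2&2&0&0&0&0& $l_5$ & 0\\
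$w=2v$    &0&2&0&2&2&2&0&0&0&0& $l_6$ & 0\\
$w=2u+2v$ &2&2&2&2&0&0&0&0&0&0& $l_7$ & 0\\
$w=u+v$   &1&1&1&1&2&0&2&2&0&0& $l_9$ & $\tau$\\
$w=u-v$   &1&1&1&1&0&2&2&2&0&0& $l_{10}$ & $\tau$\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{main}]
By Section~\ref{sec21}, we have to find the number, degrees and absolute
coefficients of the monomials occurring in $P_x=c(\alpha a'u)c(\beta a'v)$.
Part (a) holds because $P_{0000}=1$, whose only monomial gives the empty
collection. For the other types, put
\[
g=\alpha u+\beta v,\qquad h=\alpha u-\beta v .
\]

\emph{Case} 1. Let $\alpha$ or $\beta$ be even. By (\ref{c}),
$c(k)c(2s)=(-1)^sc(k)=c(k+2s)$, and hence $P_x=c(a'g)$. By Lemma~\ref{lem},
every word of type $x$ has length $L(g)+X$ and aliasing index
$\rho=2^{-\lfloor t(g)/2\rfloor}$. Since $E(P_x^2)=1$, there are $1/\rho^2$
such words by (\ref{parseval}). In parts (b)--(h), respectively,
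\[
g=\pm u,\quad\pm v,\quad\pm(u+2v),\quad\pm(2u+v),\quad 2u,\quad 2v,\quad 2u+2v,
\]
so these parts follow from the first seven rows of Table~\ref{tab}.

\medskip
In the remaining cases $\alpha$ and $\beta$ are both odd. By (\ref{c}) and the
identity $2\re y\re z=\re(y\bar z+yz)$,
\begin{equation}\label{split}
P_x=H-G,\qquad\text{where}\quad H=\re i^{a'h},\quad G=\im i^{a'g}.
\end{equation}
We have $\alpha=\beta$ in part (i) and $\alpha=-\beta$ in part (j). So by
Table~\ref{tab}, $t(g)=t(h)=\tau$, while $(L(g),L(h))$ equals $(l_9,l_{10})$ in
(i) and $(l_{10},l_9)$ in (j).

\medskip
\emph{Case} 2. Let $\alpha,\beta$ be odd and $\sigma=0$. Then
$l_9=l_{10}=l_8$, so by (\ref{split}) and Lemma~\ref{lem} every word has length
$l_8+2$. For the coefficients, use the product form of $P_x$. By
Lemma~\ref{lem}, the monomials occurring in $c(\alpha a'u)$ have coefficients
$\pm\xi_1$, and they differ from one another only in the pairs $F_{j1},F_{j2}$
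with $u_j$ odd. Those occurring in $c(\beta a'v)$ have coefficients $\pm\xi_2$
and differ only in the pairs with $v_j$ odd. These two sets of pairs are
disjoint because $\sigma=0$. Hence no two terms combine when the expansions are
multiplied, and every nonzero coefficient of $P_x$ is $\pm\xi_1\xi_2$. By
(\ref{parseval}), there are $1/(\xi_1\xi_2)^2$ of them. This proves (i1) and
(j1).

\medskip
\emph{Case} 3. Let $\alpha,\beta$ be odd and $\sigma>0$. If $\tau=0$, then $g$
and $h$ have only even entries. So $G=0$ and $P_x=i^{a'h}$, which by
(\ref{four}) is a single monomial of degree $L(h)$. This proves (i2) and (j2).

If $\tau>0$, then $g$ and $h$ each have an odd entry, so each of $a'g$ and
$a'h$ takes the four values in $Z_4$ equally often. Thus
$E(G^2)=E(H^2)=\frac12$. By Lemma~\ref{lem} and (\ref{parseval}), each of $G$
and $H$ consists of $1/(2\xi^2)$ monomials with coefficients $\pm\xi$, of
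degree $L(g)$ and $L(h)$, respectively. Now choose $j$ with $u_j$ and $v_j$
both odd. Then $\{g_j,h_j\}=\{0,2\}$, so by Lemma~\ref{lem} the monomials of
one of $G,H$ contain both $F_{j1}$ and $F_{j2}$, and those of the other contain
neither. Hence no two terms combine in (\ref{split}), and (i3) and (j3) follow.
\end{proof}

\end{document}
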